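\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radner equilibrium and discontinuous BSDEs: a short proof]{A short proof of existence for Radner equilibria and quadratic BSDE systems with discontinuous generators}
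\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Radner equilibrium, quadratic BSDE system, discontinuous generator, Poincar\'e inequality, unique continuation}

\begin{abstract}
Escauriaza, Schwarz and Xing solved a class of Markovian quadratic BSDE systems whose generator is discontinuous where the first row of $Z$ vanishes. They deduced the existence of an incomplete Radner equilibrium with nondegenerate volatility. We give a short proof of both theorems which quotes only textbook facts about linear equations and diffusions. The gradient bound comes from a Poincar\'e inequality, and unique continuation is needed only for a scalar equation with bounded drift. One of the original hypotheses turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf The equilibrium problem.} In a Radner equilibrium \cite{Rad72}, prices are such that the optimal trades of the agents clear the market. The volatility of a stock is then one of the unknowns, and the demand for the stock is singular where the volatility vanishes. Escauriaza, Schwarz and Xing \cite{ESX22} proved that an economy with one stock, several Brownian motions and finitely many exponential agents has an equilibrium whose volatility is nonzero almost everywhere. The purpose of this paper is to prove their theorem, and the more general theorem behind it, by a simpler argument.

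\medskip

\noindent{\bf Backward stochastic differential equations.} The equilibrium is built from a system of backward stochastic differential equations (BSDEs). Its generator $f(z)$ grows quadratically, has the triangular structure of Bensoussan and Frehse \cite{BF02}, and is discontinuous where the first row $z^0$ of $z$ is zero. One regularizes $f$ and needs a uniform gradient bound for the resulting Markovian solutions $v_n$. In \cite{ESX22} this takes two stages: the H\"older estimate of Xing and \v{Z}itkovi\'c \cite{XZ18}, which rests on hole-filling and Gaussian bounds, is quoted, and a nonlinear local Sobolev estimate is then proved. Jackson \cite{Jac22} gave another proof of a H\"older estimate of this kind, through the Krylov--Safonov theorem and BMO martingales. His gradient estimate assumes that $|f(z)-f(z')|\le C(1+|z|+|z'|)|z-z'|$, which fails here.

\medskip

\noindent{\bf Unique continuation and backward uniqueness.} To pass to the limit $v=\lim v_n$ in the equation, one shows that $\nabla v^0\neq0$ almost everywhere. In \cite{ESX22} the equation for $v^0$ is differentiated. This produces a system for $\nabla v^0$ with an unbounded potential, which is handled by strengthening the Carleman inequality of Escauriaza and Fern\'andez \cite{EF03} and proving a second one. Bourguin and Schwarz \cite{BS26} also work with the differentiated equation; for scalar BSDEs with regular generators they obtain nondegeneracy at every fixed time. For unique continuation under weaker assumptions on the coefficients see \cite{KT09}, and for continuation from sets of positive measure see \cite{Reg01,BZ20}.

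\medskip

\noindent{\bf Our contribution and main results.} Theorems \ref{thm:eq} and \ref{thm:bsde} below are the two main theorems of \cite{ESX22}, namely Theorems 3.4 and 5.2 in the numbering of the arXiv version. The second is proved without the hypothesis on $\nabla f^0$ made in Assumption 5.1(iv) there. We keep the plan of \cite{ESX22}, approximation followed by unique continuation, and change three things.

First, the gradient bound is proved directly. A Lyapunov function bounds the energy $\E\int_t^{t+r}|Z_s|^2\dd s$ by the variance of $Y_{t+r}$, and the Poincar\'e inequality bounds this variance by $r$ times the derivative of the energy. The resulting ordinary differential inequality replaces both the H\"older estimate and the nonlinear Sobolev estimate. It is a probabilistic form of Morrey's Dirichlet growth argument \cite{Mor66}.

Second, we do not differentiate the equation. Since $f^0$ vanishes on $\{z^0=0\}$, the function $v^0$ solves a scalar equation with bounded drift and no potential. All its derivatives, including the time derivative, therefore vanish almost everywhere on $\{\nabla v^0=0\}$, and unique continuation can be applied to $v^0$ minus a constant. The theorem on systems with unbounded potentials, \cite[Theorem 7.2]{ESX22}, is not needed, and we do not reprove it.

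Third, the one Carleman inequality that remains is proved in full, in about a page. Its weight is modeled on that of \cite{EF03}, and the unique continuation property it yields is known from that paper. The simplification is to work in a cusp $|x|<(\gamma t)^{1/3}$, where the errors due to the variable coefficients are bounded pointwise.

\medskip

\noindent{\bf Structure of the paper.} The two theorems are stated in \S\ref{sec:model} and \S\ref{sec:bsde}. A candidate solution is constructed in \S\ref{sec:cand}, and its critical set is studied in \S\ref{sec:uc}. The proofs are completed in \S\ref{sec:proofs}.

\medskip

\noindent{\bf Notation and conventions.} The rows of $z\in\R^{(I+1)\times d}$ are $z^0,\dots,z^I$. For functions of $(t,x)$, $\nabla$ acts on $x$ only. We put $Q_r(\tau,y)=(\tau,\tau+r^2)\times B_r(y)$ and $Q_r=Q_r(0,0)$. Throughout,
\[
p=d+3,\qquad \cW=(W^{1,2}_2\cap W^{1,2}_p)\big((0,1)\times\R^d\big).
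\]
By H\"older's inequality $\cW\subset W^{1,2}_{d+2}$. If $u\in\cW$, then $u$ and $\nabla u$ are bounded and H\"older continuous on $[0,1]\times\R^d$, with norms at most $C\|u\|_{\cW}$ \cite[Chapter II, Lemma 3.3]{LSU68}. The constant $C$ may change from line to line.

\section{The model}\label{sec:model}

Let $W$ be a $d$-dimensional Brownian motion on $[0,1]$ with its augmented filtration, and let
\begin{equation}\label{eq:X}
\mathrm{d}X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\qquad X_0\in\R^d .
\end{equation}
There are $I$ agents, a bond with constant price, and a stock with price $S$ which pays $g^0(X_1)$ at time $1$. We use the scaled variables of \cite[\S2]{ESX22}. Agent $i$ receives $E^i=g^i(X_1)$ and chooses a position $\theta^i$ to maximize $\E[-\exp(-\int_0^1\theta^i\dd S-E^i)]$. The relative risk tolerances $\alpha^1,\dots,\alpha^I$ are positive and sum to one.

\begin{defn}\label{def:eq}
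A \emph{Radner equilibrium} consists of a semimartingale $S$ with $S_1=g^0(X_1)$ and predictable, $S$-integrable processes $\theta^1,\dots,\theta^I$ such that:
\begin{enumerate}
\item[(i)] for each $i$, the variable $\exp(-\int_0^1\theta^i\dd S-E^i)$ is integrable, and $S$ and $\int\theta^i\dd S$ are martingales under the probability $\mathbb{Q}^i$ whose density is proportional to it;
\item[(ii)] $\sum_i\alpha^i\theta^i_t=1$ for all $t\in[0,1]$.
\end{enumerate}
\end{defn}

\begin{ass}\label{ass:X}
$\,$
\begin{enumerate}
\item[(i)] $b$, $\sigma$ and the derivatives $\nabla b$, $\nabla\sigma$, $\partial_t\sigma$ are bounded and continuous.
\item[(ii)] $b$, $\sigma$, $\nabla b$, $\nabla\sigma$ are uniformly H\"older continuous on $[0,1]\times\R^d$.
\item[(iii)] $\lambda\,\Id\le\sigma\sigma^\top\le\lambda^{-1}\Id$ for some $\lambda>0$.
\item[(iv)] $g=(g^0,\dots,g^I)$ belongs to $(C^2\cap W^2_2\cap W^2_\infty)(\R^d)$, and $\nabla g^0\not\equiv0$.
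\end{enumerate}
\end{ass}

\begin{thm}\label{thm:eq}
Under Assumption \ref{ass:X} there is a Radner equilibrium in which the martingale part $\int\zeta\dd W$ of $S$ satisfies $\zeta\neq0$, $\mathrm{d}t\times\mathrm{d}\prob$-almost everywhere.
\end{thm}

\section{A quadratic BSDE system with discontinuous generator}\label{sec:bsde}

Theorem \ref{thm:eq} will follow from a result on the system
\begin{equation}\label{eq:bsde}
Y_t=g(X_1)+\int_t^1f(Z_s)\dd s-\int_t^1Z_s\dd W_s ,
\end{equation}
where $f:\R^{(I+1)\times d}\to\R^{I+1}$. With $A=\frac12\sigma\sigma^\top$ and $\cL=\tr(A\nabla^2)+b\cdot\nabla$, the corresponding Cauchy problem is
\begin{equation}\label{eq:pde}
(\partial_t+\cL)v+f(\nabla v\,\sigma)=0,\qquad v(1,\cdot)=g .
\end{equation}
Let $\Xi=\{z:z^0=0\}$. The following conditions are parts (i)--(iii) of \cite[Assumption 5.1]{ESX22}.

\begin{ass}\label{ass:f}
$\,$
\begin{enumerate}
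\item[(i)] $f^0$ is locally Lipschitz and vanishes on $\Xi$. The functions $f^1,\dots,f^I$ are locally Lipschitz on the complement of $\Xi$.
\item[(ii)] For $i=0,\dots,I$ we have $f^i(z)=z^i\cdot\ell^i(z)+q^i(z)+s^i(z)$, where
\[
|\ell^i(z)|\le M|z|,\qquad |q^i(z)|\le M\sum_{j\le i}|z^j|^2,\qquad |s^i(z)|\le\kappa(|z|),
\]
$M$ is a constant, $\kappa$ is locally bounded, and $\kappa(r)/r^2\to0$ as $r\to\infty$.
\item[(iii)] There are finitely many vectors $a_k$ whose nonnegative linear combinations exhaust $\R^{I+1}$, and $\R^d$-valued functions $L^k$ with $|L^k(z)|\le L_0(1+|z|)$, such that
\[
a_k^\top f(z)\le\tfrac12|a_k^\top z|^2+a_k^\top z\cdot L^k(z)\qquad\text{for all $z$ and $k$.}
\]
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:bsde}
Under Assumptions \ref{ass:X} and \ref{ass:f} there is $v\in\cW$ such that $Y_t=v(t,X_t)$ and $Z_t=(\nabla v\,\sigma)(t,X_t)$ solve \eqref{eq:bsde}. In particular $v\in W^{1,2}_2\cap W^{1,2}_{d+2}$, and $v$ and $\nabla v$ are bounded. The set $\{\nabla v^0=0\}\subset[0,1]\times\R^d$ is Lebesgue null.
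\end{thm}

We record some consequences of Assumption \ref{ass:f}. A vector $y\ne0$ is a nonnegative combination of the $a_k$, so $a_k^\top y>0$ for some $k$. By compactness of the unit sphere,
\begin{equation}\label{eq:span}
|y|\le C\max_k a_k^\top y,\qquad y\in\R^{I+1}.
\end{equation}
Condition (iii) gives the first inequality below, and \eqref{eq:span} then gives the second:
\begin{equation}\label{eq:growth}
a_k^\top f(z)\le C(1+|z|)\,|a_k^\top z|,\qquad |f(z)|\le C(1+|z|)\,|z| .
\end{equation}
Finally, condition (i) gives
\begin{equation}\label{eq:f0}
|f^0(z)|\le C_R|z^0|\qquad\text{for } |z|\le R .
\end{equation}

\section{A candidate solution}\label{sec:cand}

Assumptions \ref{ass:X} and \ref{ass:f} are in force in this section. Let $X^{t,x}$ solve the equation in \eqref{eq:X} starting from $x$ at time $t$, and let $T_{t,s}F(x)=\E[F(X^{t,x}_s)]$. We use three standard linear facts.

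\begin{enumerate}
\item[(L1)] The operator $\partial_t+\cL$ is a bijection from $\cW_0=\{u\in\cW:u(1,\cdot)=0\}$ onto $L^2\cap L^p$. For all large $\mu$ and all $u\in\cW_0$,
\[
\|u\|_\mu:=\|e^{\mu t}u\|_{\cW}+\sqrt\mu\,\|e^{\mu t}\nabla u\|_{L^2\cap L^p}\le C\|e^{\mu t}(\partial_t+\cL)u\|_{L^2\cap L^p},
\]
with $C$ independent of $\mu$. This is the Sobolev theory of $\partial_t+\cL-\mu$ \cite[Chapter 5]{Kry08}, applied to $e^{\mu t}u$. The solutions for the two exponents agree, both being given by Duhamel's formula.
\item[(L2)] Almost surely, $(s,X^{t,x}_s)$ spends zero time in any given Lebesgue null set, and It\^o's formula holds for $u(s,X^{t,x}_s)$ when $u\in\cW$ \cite[Chapter 2]{Kry80}.
\item[(L3)] For $F\in C_b(\R^d)$, the function $u(t,x)=T_{t,s}F(x)$ is continuous for $t\le s$. For $t<s$ it solves $(\partial_t+\cL)u=0$ classically and $u(t,\cdot)\in C^1_b$ \cite[Chapter 1]{Fri64}.
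\end{enumerate}

\subsection{An approximating family}

Let $\chi_n$ be a smooth function with values in $[0,1]$, compactly supported in the complement of $\Xi$, and equal to $1$ on $\{|z^0|\ge1/n,\ |z|\le n\}$. Then $f_n=\chi_nf$ is globally Lipschitz and $f_n(0)=0$. It satisfies Assumption \ref{ass:f}(ii), \eqref{eq:growth} and \eqref{eq:f0} with the same constants as $f$.

\begin{lem}\label{lem:vn}
For each $n$ there is $v_n\in\cW$ with
\begin{equation}\label{eq:vn}
(\partial_t+\cL)v_n+f_n(\nabla v_n\,\sigma)=0,\qquad v_n(1,\cdot)=g .
\end{equation}
Moreover, $\sup_n\|v_n\|_{L^\infty}<\infty$.
\end{lem}

\begin{proof}
Send $u\in\cW_0$ to the solution $\tilde u\in\cW_0$ of $(\partial_t+\cL)\tilde u=-\cL g-f_n((\nabla g+\nabla u)\sigma)$. By (L1), this map has Lipschitz constant at most $C_n/\sqrt\mu$ for the norm $\|\cdot\|_\mu$. For large $\mu$ it has a fixed point $u_n$, and we set $v_n=g+u_n$.

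Fix $(t,x)$. By (L2), the bounded continuous processes
\begin{equation}\label{eq:YZ}
Y_s=v_n(s,X^{t,x}_s),\qquad Z_s=(\nabla v_n\,\sigma)(s,X^{t,x}_s)
\end{equation}
satisfy $\mathrm{d}Y=-f_n(Z)\dd s+Z\dd W$. By \eqref{eq:growth} we have $a_k^\top f_n(Z)\le a_k^\top Z\cdot\vartheta$ for a bounded adapted process $\vartheta$. Thus $a_k^\top Y$ is a submartingale under the measure for which $W-\int\vartheta\dd s$ is a Brownian motion, and $a_k^\top v_n(t,x)\le\sup a_k^\top g$. Now use \eqref{eq:span}.
\end{proof}

\subsection{The gradient estimate}

\begin{prop}\label{prop:grad}
$\sup_n\|\nabla v_n\|_{L^\infty}<\infty$.
\end{prop}

We prepare the proof with two lemmas. The first is the usual semigroup proof of the Poincar\'e inequality and its reverse; compare \cite[\S4.7]{BGL14}.

\begin{lem}\label{lem:poincare}
Let $0\le t<s\le1$. Then
\begin{enumerate}
\item[(i)] $|\nabla T_{t,s}F|^2\le C\,T_{t,s}|\nabla F|^2$ for $F\in C^1_b$;
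\item[(ii)] $\Var F(X^{t,x}_s)\le C(s-t)\,T_{t,s}|\nabla F|^2(x)$ for $F\in C^1_b$;
\item[(iii)] $|\nabla T_{t,s}F|\le C(s-t)^{-1/2}\|F\|_{L^\infty}$ for $F\in C_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative $\nabla X^{t,x}$ of the flow solves a linear equation with bounded coefficients, so $\E|\nabla X^{t,x}_s|^2\le C$. Since $\nabla T_{t,s}F(x)=\E[\nabla F(X^{t,x}_s)\nabla X^{t,x}_s]$, the Cauchy--Schwarz inequality gives (i). By (L3) and It\^o's isometry,
\[
\Var F(X^{t,x}_s)=\int_t^sT_{t,r}\big|\nabla T_{r,s}F\,\sigma(r,\cdot)\big|^2(x)\dd r .
\]
By (i) on $[r,s]$, the integrand is at most $C\,T_{t,s}|\nabla F|^2(x)$, which gives (ii). By ellipticity and (i) on $[t,r]$, it is at least $C^{-1}|\nabla T_{t,s}F(x)|^2$, which gives (iii).
\end{proof}

The second lemma provides a Lyapunov function. Such functions were constructed explicitly in \cite{BF02,XZ18}. We argue by compactness instead, exponentiating a function with convex level sets as is done for harmonic maps in \cite{JXY12}. For $h\in C^2(\R^{I+1})$ and $\varphi\in\R^{I+1}$, write
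\[
\cG h(y,z,\varphi)=\tfrac12\sum_{j,k}\partial_{jk}h(y)\,z^j\cdot z^k-\nabla h(y)\cdot\varphi,\qquad \nabla h\,z=\sum_j\partial_jh(y)\,z^j .
\]
Thus $\cG h(Y,Z,f_n(Z))$ is the drift of $h(Y)$. Let $\cK$ be the set of $(z,\varphi)$ with $|\varphi^i|\le2M|z|\sum_{j\le i}|z^j|$ for all $i$.

\begin{lem}\label{lem:lyap}
For each $R>0$ there is a smooth function $h$ such that, for $|y|\le R$ and $(z,\varphi)\in\cK$,
\[
0\le h(y)\le C|y|^2\qquad\text{and}\qquad\cG h(y,z,\varphi)\ge2|z|^2 .
\]
\end{lem}

\begin{proof}
Let $K_i$ be the compact set of $(y,z,\varphi)$ with $|y|\le R$, $|z|=1$, $(z,\varphi)\in\cK$, and $z^j=0$ for $j<i$. By downward induction on $i$ we find smooth functions $h_i$ with
\begin{equation}\label{eq:ind}
\cG h_i>2M|\nabla h_i\,z|\qquad\text{on } K_i .
\end{equation}
Since $K_{I+1}$ is empty, we may take $h_{I+1}=0$. Suppose that $h_{i+1}$ has been found. By compactness, its inequality remains true on $K_i\cap\{|z^i|\le\epsilon_0\}$ for some $\epsilon_0>0$. Put $\psi=y^i+\epsilon h_{i+1}$, with $\epsilon>0$ so small that $\epsilon|\nabla h_{i+1}|\le\epsilon_0$ for $|y|\le R$. At a point of $K_i$ where $\nabla\psi\,z=0$, we have $|z^i|=\epsilon|\nabla h_{i+1}\,z|\le\epsilon_0$ and $|\varphi^i|\le2M|z^i|$, so
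\[
\cG\psi=\epsilon\,\cG h_{i+1}-\varphi^i\ge\epsilon\big(\cG h_{i+1}-2M|\nabla h_{i+1}\,z|\big)>0 .
\]
By compactness again, $\cG\psi+\frac\nu2|\nabla\psi\,z|^2>2M|\nabla\psi\,z|$ on all of $K_i$ when $\nu$ is large. Multiplied by $\nu e^{\nu\psi}$, this is \eqref{eq:ind} for $h_i=e^{\nu\psi}$.

The set $\cK$ is invariant under $(z,\varphi)\mapsto(rz,\pm r^2\varphi)$. Hence there is $c>0$ with $\cG h_0\ge c|z|^2$ for $|y|\le R$ and $(z,\varphi)\in\cK$, and the same holds for $y\mapsto h_0(-y)$. So $h(y)=c^{-1}(h_0(y)+h_0(-y)-2h_0(0))$ satisfies $\cG h\ge2|z|^2$. Taking $\varphi=0$ shows that $h$ is convex on the ball. As $h$ is even and $h(0)=0$, we get $0\le h\le C|y|^2$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
The constants below do not depend on $n$, $t$ or $x$. Take $h$ from Lemma \ref{lem:lyap} with $R=2\sup_n\|v_n\|_{L^\infty}$. By Assumption \ref{ass:f}(ii), $f_n(z)=\varphi+O(\kappa(|z|))$ with $(z,\varphi)\in\cK$. Therefore
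\[
\cG h(y,z,f_n(z))\ge2|z|^2-C\kappa(|z|)\ge|z|^2-C\qquad\text{for }|y|\le R .
\]
Fix $t<1$ and $x$, let $Y,Z$ be as in \eqref{eq:YZ}, and consider the $C^1$ function
\[
e(r)=\E\int_t^{t+r}\big(1+|Z_s|^2\big)\dd s,\qquad 0\le r\le1-t .
\]
Apply It\^o's formula to $h(Y_s-\E Y_{t+r})$ on $[t,t+r]$, and then Lemma \ref{lem:poincare}(ii) to the components of $v_n(t+r,\cdot)$. Since $0\le h(y)\le C|y|^2$, we obtain, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:ode}
e(r)\le C\,\E|Y_{t+r}-\E Y_{t+r}|^2+Cr\le\beta^{-1}r\,e'(r).
\end{equation}
So $r^{-\beta}e(r)$ is nondecreasing. At the right endpoint, $e'(1-t)\le C$ because $\nabla g$ is bounded, and hence $e(1-t)\le C(1-t)$ by \eqref{eq:ode}. It follows that
\begin{equation}\label{eq:decay}
e(r)\le Cr^\beta .
\end{equation}

Let $m=1+\|\nabla v_n\|_{L^\infty}$, which is finite, and $F=f_n(\nabla v_n\,\sigma)$. Then $F$ is continuous, $|F|\le Cm^2$ by \eqref{eq:growth}, and
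\[
v_n(t,\cdot)=T_{t,t+r}v_n(t+r,\cdot)+\int_t^{t+r}T_{t,s}F(s,\cdot)\dd s .
\]
Parts (i) and (iii) of Lemma \ref{lem:poincare} give
\[
|\nabla v_n(t,x)|^2\le Ce'(r)+Crm^4,\qquad 0<r\le1-t .
\]
Let $\delta\in(0,1]$. If $\delta\le1-t$, average over $r\in(0,\delta)$ and use \eqref{eq:decay}. Otherwise take $r=1-t$. Taking the supremum over $(t,x)$, we find $C_0\ge1$ such that
\[
m^2\le C_0\delta^{\beta-1}+C_0\delta m^4\qquad\text{for all }\delta\in(0,1].
\]
The choice $\delta=1/(2C_0m^2)$ gives $m^2\le Cm^{2-2\beta}$, so $m\le C$.
\end{proof}

\subsection{Limit of the approximating family}\label{sec:limit}

By Proposition \ref{prop:grad} and \eqref{eq:growth}, the functions $u_n=v_n-g$ satisfy
\[
|(\partial_t+\cL)u_n|\le|\cL g|+C|\nabla g|+C|\nabla u_n|
\]
with $C$ independent of $n$. For one large $\mu$, the last term is absorbed in (L1). Hence $(v_n)$ is bounded in $\cW$. Along a subsequence, $v_n$ converges weakly in $\cW$ to some $v$, and by the Arzel\`a--Ascoli theorem $v_n\to v$ and $\nabla v_n\to\nabla v$ locally uniformly on $[0,1]\times\R^d$. In particular $v(1,\cdot)=g$. By \eqref{eq:f0} we have $|(\partial_t+\cL)v_n^0|\le C|\nabla v^0_n|$. Testing against bounded, compactly supported functions and passing to the limit gives
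\begin{equation}\label{eq:v0}
|(\partial_t+\cL)v^0|\le C|\nabla v^0|\qquad\text{almost everywhere.}
\end{equation}

\section{Unique continuation and backward uniqueness}\label{sec:uc}

In this section $P=\partial_t+\nabla\cdot(A\nabla)$, where $A$ is any symmetric matrix function on $[0,1]\times\R^d$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:A}
\Lambda^{-1}\Id\le A\le\Lambda\,\Id,\qquad |A(t,x)-A(s,y)|\le\Lambda\big(|t-s|+|x-y|\big).
\end{equation}

\begin{thm}\label{thm:crit}
Let $w\in\cW$ be real valued, with $w(1,\cdot)\not\equiv0$ and
\begin{equation}\label{eq:w}
|Pw|\le\Lambda|\nabla w|\qquad\text{almost everywhere.}
\end{equation}
Then the set $\cN=\{\nabla w=0\}$ is Lebesgue null.
\end{thm}

Call a function $u$ \emph{flat} at $(\tau,y)$, where $\tau<1$, if $\iint_{Q_r(\tau,y)}u^2=O(r^k)$ as $r\to0$ for every $k$. The proof has the same three stages as in \cite[\S7]{ESX22}: flatness holds at a point of density, it spreads over the time slice, and vanishing propagates to $t=1$. The use of points of density goes back to the elliptic theory; see \cite{Reg01}.

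\begin{lem}\label{lem:flat}
If $w\in\cW$ satisfies \eqref{eq:w} and $|\cN|>0$, then there is a point $(\tau,y)$ at which $w-w(\tau,y)$ is flat.
\end{lem}

\begin{proof}
The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applied to $\nabla w(t,\cdot)$, this shows that $\nabla^2w=0$ a.e.\ on $\cN$. By \eqref{eq:w}, also $\partial_tw=0$ a.e.\ on $\cN$.

By Lebesgue's differentiation theorem for parabolic cylinders, there is $(\tau,y)$ with $\tau<1$ such that $\epsilon_r=|Q_r(\tau,y)\setminus\cN|/|Q_r|$ tends to $0$ with $r$. Put
\[
w_r(t,x)=w(\tau+r^2t,y+rx)-w(\tau,y),\qquad\omega(r)=\sup_{Q_1}|w_r| .
\]
For small $r$, conditions \eqref{eq:A} and \eqref{eq:w} hold on $Q_2$ for $w_r$ and the rescaled coefficients. So $w_r$ solves a homogeneous linear equation with Lipschitz leading coefficients and bounded drift. The interior estimate for such equations \cite[Theorem 7.22]{Lie96} gives $\|w_r\|_{W^{1,2}_p(Q_1)}\le C\|w_r\|_{L^p(Q_2)}\le C\omega(2r)$, with $C$ independent of $r$. By Morrey's inequality in $\R^{d+1}$ and H\"older's inequality,
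\[
\omega(r)\le C\|(\partial_tw_r,\nabla w_r)\|_{L^{d+2}(Q_1)}\le C\epsilon_r^{\frac1{d+2}-\frac1p}\,\omega(2r).
\]
The factor in front of $\omega(2r)$ tends to $0$, so iteration gives $\omega(r)=O(r^k)$ for every $k$.
\end{proof}

\begin{lem}[Unique continuation]\label{lem:uc}
Let $w$ be the sum of an element of $\cW$ and a constant, and let \eqref{eq:w} hold. If $w$ is flat at $(\tau,y)$, then $w(\tau,\cdot)\equiv0$.
\end{lem}

Lemma \ref{lem:uc} will follow from a Carleman inequality. Given $\delta\in(0,1)$ and $\gamma\ge1$, define for $t>0$
\[
\rho=(\gamma t)^{1/3},\qquad\Gamma=\{(t,x):|x|<\rho<\delta\},\qquad\Phi=-6\log\rho+\frac{3\rho}\delta-\frac{|x|^2}{8\rho^3},\qquad\phi=\gamma\Phi .
\]
Note that $\Gamma\subset(0,1/\gamma)\times B_1$, and that $t\le\gamma t=\rho^3\le\rho$ on $\Gamma$.

\begin{lem}\label{lem:carleman}
Suppose that $A(0,0)=\Id$. There is $\delta\in(0,1)$, depending only on $d$ and $\Lambda$, such that
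\begin{equation}\label{eq:carleman}
\iint e^{2\phi}\big(\gamma^2u^2+\gamma t|\nabla u|^2\big)\dd x\dd t\le8\iint te^{2\phi}|Pu|^2\dd x\dd t
\end{equation}
for all $\gamma\ge1$ and all $u\in W^{1,2}_2$ with compact support in $\Gamma$.
\end{lem}

\begin{proof}
By density we may assume that $u$ is smooth. In this proof, integrals, inner products and norms refer to the measure $\mathrm{d}x\dd t/t$ on $\Gamma$. Constants depend on $d$ and $\Lambda$, but not on $\gamma$ or $\delta$.

Let $\cD=t\partial_t+\frac12Ax\cdot\nabla$. Since $t\le\rho$ and $|x|\le\rho$ on $\Gamma$, \eqref{eq:A} gives
\begin{equation}\label{eq:small}
|A-\Id|+|\nabla(Ax)-\Id|+|\cD A|\le C\rho .
\end{equation}
Put
\[
U=e^\phi u,\qquad\mu=\gamma\Big(2-\frac\rho\delta\Big)\in[\gamma,2\gamma],\qquad V=\frac{(2\,\Id-A)x\cdot x}{16t}.
\]
We take $\delta$ so small that $V\ge|x|^2/(32t)$. From $\nabla\phi=-x/(4t)$ and $-t\partial_t\phi=\mu-|x|^2/(8t)$ we get
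\begin{equation}\label{eq:conj}
te^\phi Pu=\cA U+\cS U+O(\rho|U|),\qquad\cA=\cD+\tfrac d4,\qquad\cS=t\nabla\cdot(A\nabla)+\mu-V,
\end{equation}
the error being $\frac14(\nabla\cdot(Ax)-d)U$. We shall estimate
\[
H=\gamma\int\rho\,U^2\qquad\text{and}\qquad J=\int\rho\big(t|\nabla U|^2+VU^2\big).
\]

Direct differentiation and \eqref{eq:small} give
\begin{gather*}
\cD\mu=-\frac{\gamma\rho}{3\delta},\qquad\nabla\cA U=\big(\cA+\tfrac12\big)\nabla U+O(\rho|\nabla U|),\\
\cD V=\frac{(2\,\Id-A)x\cdot(A-\Id)x-(\cD A)x\cdot x}{16t}=O(\rho V).
\end{gather*}
So, with $G=(\mu-V)U^2-tA\nabla U\cdot\nabla U$, the product rule yields
\begin{multline*}
2(\mu-V)U\cA U-2tA\nabla U\cdot\nabla\cA U\\
=\big(\cD+\tfrac d2\big)G+\frac{\gamma\rho}{3\delta}U^2+O\big(\rho\,(t|\nabla U|^2+VU^2)\big).
\end{multline*}
The integral of the left side is $2\langle\cA U,\cS U\rangle$. Integrating by parts,
\[
\int\big(\cD+\tfrac d2\big)G=\frac12\int\big(d-\nabla\cdot(Ax)\big)G=O(H+J).
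\]
Hence
\begin{equation}\label{eq:comm}
2\langle\cA U,\cS U\rangle\ge\frac H{3\delta}-C(H+J).
\end{equation}
Also $\langle\rho U,\cS U\rangle=\int\rho\,G$, because $\rho$ does not depend on $x$, and $\|\rho U\|^2\le H$. Therefore
\begin{equation}\label{eq:J}
J\le CH+CH^{1/2}\|\cS U\| .
\end{equation}
Using first \eqref{eq:comm}, and then \eqref{eq:conj}, \eqref{eq:J} and Young's inequality, we obtain
\begin{align*}
\|\cS U\|^2+\frac H{3\delta}+H+J&\le\|\cA U+\cS U\|^2+C(H+J)\\
&\le2\|te^\phi Pu\|^2+C_1H+\|\cS U\|^2 .
\end{align*}
For $\delta\le1/(3C_1)$ this gives $H+J\le2\|te^\phi Pu\|^2$. Finally, $\rho/t\ge\gamma$ and
\[
te^{2\phi}|\nabla u|^2=t\Big|\nabla U+\frac{xU}{4t}\Big|^2\le4\big(t|\nabla U|^2+VU^2\big),
\]
so the left side of \eqref{eq:carleman} is at most $H+4J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uc}]
It is enough to show that $w$ is flat at $(\tau,y')$ for all $y'$ in a ball around $y$ whose radius depends only on $d$ and $\Lambda$. Repeating this step shows that $w$ is flat at every point of $\{\tau\}\times\R^d$, and then $w(\tau,\cdot)\equiv0$ by continuity. After a translation and a linear change of the space variable, which changes $\Lambda$ and distances by controlled factors, we may assume that $(\tau,y)=(0,0)$ and $A(0,0)=\Id$. We take $\delta$ from Lemma \ref{lem:carleman}, and $\gamma\ge16\Lambda^2$ so large that $\Gamma$ lies in the domain of $w$.

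Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[\frac34,\infty)$. Put $\chi=\eta(|x|/\rho)\,\eta(\rho/\delta)$. The derivatives $\partial_t\chi$, $\nabla\chi$, $\nabla^2\chi$ are bounded by $C/t$ and vanish outside
\[
\Sigma=\{(t,x)\in\Gamma:\ |x|\ge\rho/2\ \text{ or }\ \rho\ge\delta/2\}.
\]
On $\Sigma$, either $|x|^2/\rho^3\ge1/(4\rho)$ or $\rho\ge\delta/2$. In both cases $2\Phi-3\log\rho\le N$ for a constant $N$ depending only on $\delta$. Thus
\begin{equation}\label{eq:sigma}
t^{-1}e^{2\phi}=\gamma\rho^{-3}e^{2\gamma\Phi}\le\gamma e^{N\gamma}\qquad\text{on }\Sigma .
\end{equation}

For $\epsilon>0$, the function $u=(1-\eta(t/\epsilon))\chi w$ has compact support in $\Gamma$. Since $w$ and $\nabla w$ are bounded, \eqref{eq:w} gives
\[
|Pu|\le\Lambda|\nabla u|+Ct^{-1}\big(1_\Sigma+|w|1_{\{t<\epsilon\}}\big)\qquad\text{on }\Gamma,
\]
where $C$ may depend on $w$ but not on $\gamma$ or $\epsilon$. Insert this in \eqref{eq:carleman}. The gradient term is absorbed because $\gamma\ge16\Lambda^2$, and \eqref{eq:sigma} leaves
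\[
\iint e^{2\phi}u^2\dd x\dd t\le Ce^{N\gamma}+C\iint_{\Gamma\cap\{t<\epsilon\}}t^{-1}e^{2\phi}w^2\dd x\dd t .
\]
On $\Gamma$ we have $t^{-1}e^{2\phi}\le C_\gamma t^{-4\gamma-1}e^{-|x|^2/(4t)}\le C_\gamma(t+|x|^2)^{-4\gamma-1}$. By flatness and a dyadic decomposition, $t^{-1}e^{2\phi}w^2$ is therefore integrable on $\Gamma$. Letting $\epsilon\to0$ gives
\[
\iint e^{2\gamma\Phi}\chi^2w^2\dd x\dd t\le Ce^{N\gamma}.
\]

Fix $\rho_0\in(0,\delta/4]$ with $-12\log(2\rho_0)\ge N+2$; it depends only on $d$ and $\Lambda$. Where $\rho_0\le\rho\le2\rho_0$ and $|x|\le\rho_0^2$, we have $\chi=1$ and $2\Phi\ge N+1$. Writing $s=\rho_0^3/\gamma$, we conclude that
\[
\int_s^{8s}\int_{|x|<\rho_0^2}w^2\dd x\dd t\le Ce^{-\gamma}=Ce^{-\rho_0^3/s}\qquad\text{for all small }s .
\]
Summing over $s,s/8,s/8^2,\dots$ shows that $w$ is flat at $(0,y')$ whenever $|y'|<\rho_0^2$.
\end{proof}

The last stage is the backward uniqueness theorem of Lions and Malgrange \cite{LM60}. We include the classical proof by logarithmic convexity \cite{AN67,BT73}.

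\begin{lem}[Backward uniqueness]\label{lem:bu}
If $w\in\cW$ satisfies \eqref{eq:w} and $w(\tau,\cdot)\equiv0$ for some $\tau<1$, then $w(1,\cdot)\equiv0$.
\end{lem}

\begin{proof}
Here norms and inner products are those of $L^2(\R^d)$. Let $Lw=-\nabla\cdot(A\nabla w)$, $H(t)=\|w\|^2$ and $D(t)=\langle A\nabla w,\nabla w\rangle$. Approximating $w$ in $W^{1,2}_2$ by smooth functions shows that $H$ and $D$ are absolutely continuous, with
\[
H'=2\langle w,\partial_tw\rangle,\qquad D'\ge2\langle Lw,\partial_tw\rangle-CD .
\]
Moreover $\partial_tw=Lw+Pw$ and $\|Pw\|^2\le CD$.

Suppose that $H(1)>0$. We may assume that $\tau$ is the last zero of $H$. On $(\tau,1]$ put $N=D/H$. Since $Lw-Nw$ is orthogonal to $w$,
\[
HN'=D'-NH'\ge2\|Lw-Nw\|^2+2\langle Lw-Nw,Pw\rangle-CD\ge-CD .
\]
Thus $N'\ge-CN$, and $N\le e^CN(1)$ on $(\tau,1]$. Consequently $H'\le C(D+H)\le C'H$ there. This gives $H(1)\le e^{C'}H(\tau)=0$, a contradiction.
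\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
If $|\cN|>0$, Lemmas \ref{lem:flat} and \ref{lem:uc} show that $w(\tau,\cdot)$ is constant for some $\tau<1$. The constant is zero because $w\in C([0,1];L^2(\R^d))$. Lemma \ref{lem:bu} then contradicts $w(1,\cdot)\not\equiv0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:bsde}}

Let $v$ be the limit from \S\ref{sec:limit}. The matrix $A=\frac12\sigma\sigma^\top$ satisfies \eqref{eq:A}, and $P$ differs from $\partial_t+\cL$ by a bounded drift. So \eqref{eq:v0} gives \eqref{eq:w} for $w=v^0$ and a suitable $\Lambda$. Since $g^0\not\equiv0$, Theorem \ref{thm:crit} shows that $\nabla v^0\neq0$ almost everywhere.

At each point where $\nabla v^0\ne0$, the matrices $\nabla v_n\,\sigma$ converge to $\nabla v\,\sigma\notin\Xi$. Near this limit $f$ is continuous and $f_n=f$ for large $n$. Hence $f_n(\nabla v_n\,\sigma)\to f(\nabla v\,\sigma)$ boundedly and almost everywhere. Passing to the limit in \eqref{eq:vn} gives \eqref{eq:pde} almost everywhere, and (L2) gives \eqref{eq:bsde}. \qed

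\subsection{Proof of Theorem \ref{thm:eq}}

The generator, the vectors $a_k$ and the change of unknowns below are those of \cite{ESX22}. Sums run over $i=1,\dots,I$. Put $e=z^0/|z^0|$, with $e=0$ on $\Xi$, and
\begin{gather*}
m=z^0+\sum_i\alpha^iz^i,\qquad\pi^i=(m-z^i)\cdot e,\\
f^0(z)=-m\cdot z^0,\qquad f^i(z)=\tfrac12(\pi^i)^2-\tfrac12|z^i|^2,\quad i=1,\dots,I .
\end{gather*}
Assumption \ref{ass:f}(i) is clear. For (iii), take the negatives of the $I+1$ coordinate vectors together with $(1,\alpha^1,\dots,\alpha^I)$. Their nonnegative combinations exhaust $\R^{I+1}$ because all $\alpha^i$ are positive. The required inequalities follow from $-f^0=z^0\cdot m$, from $-f^i\le\frac12|z^i|^2$, and from
\[
f^0+\sum_i\alpha^if^i\le-m\cdot z^0+\tfrac12(m\cdot e)^2-(m\cdot e)\big((m-z^0)\cdot e\big)=-\tfrac12(m\cdot e)^2\le0 .
\]

To obtain (ii), let $\Psi y=(y^0,y^1-y^I,\dots,y^{I-1}-y^I,y^I)$. The unknowns $(\Psi Y,\Psi Z)$ have the generator $\tilde f(\tilde z)=\Psi f(\Psi^{-1}\tilde z)$ and the terminal function $\Psi g$. This change preserves Assumption \ref{ass:X} and Assumption \ref{ass:f}(i), and it preserves (iii) with the vectors $(\Psi^{-1})^\top a_k$. Condition (ii) holds for $\tilde f$ because $f^0=-z^0\cdot m$, $|f^I|\le C|z|^2$, and
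\[
f^i-f^I=-\tfrac12(z^i-z^I)\cdot\big((\pi^i+\pi^I)e+z^i+z^I\big),\qquad1\le i<I .
\]
Apply Theorem \ref{thm:bsde} and undo $\Psi$. We get a bounded continuous solution $(Y,Z)$ of \eqref{eq:bsde}. By (L2) it satisfies $Z^0\neq0$, $\mathrm{d}t\times\mathrm{d}\prob$-almost everywhere.

From now on $e$, $m$ and $\pi^i$ are evaluated at $Z_t$. Define
\[
S=Y^0,\qquad\zeta=Z^0,\qquad\theta^i=\pi^i/|\zeta|\ \text{ if }\zeta\ne0,\qquad\theta^i=1\ \text{ if }\zeta=0 .
\]
Then $S_1=g^0(X_1)$, and the market clears because $\sum_i\alpha^i\pi^i=|\zeta|$. Moreover $\mathrm{d}S=\zeta\cdot(m\dd t+\mathrm{d}W)$, and $\theta^i\zeta=\pi^ie$ is bounded, so $\theta^i$ is $S$-integrable. The bounded process $\nu^i=Z^i+\pi^ie$ satisfies $\nu^i\cdot e=m\cdot e$, and
\[
\mathrm{d}Y^i+\theta^i\dd S=\big(\tfrac12|Z^i|^2-\tfrac12(\pi^i)^2+\pi^i\,m\cdot e\big)\dd t+\nu^i\cdot\mathrm{d}W=\tfrac12|\nu^i|^2\dd t+\nu^i\cdot\mathrm{d}W .
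\]
Hence $\exp(-\int_0^1\theta^i\dd S-E^i)$ is the constant $e^{-Y^i_0}$ times the terminal value of the stochastic exponential of $-\int\nu^i\cdot\mathrm{d}W$. So $\mathbb{Q}^i$ is well defined, and $\widetilde W=W+\int\nu^i\dd t$ is a $\mathbb{Q}^i$-Brownian motion. Finally, $\mathrm{d}S=\zeta\cdot\mathrm{d}\widetilde W$ and $\theta^i\dd S=\pi^ie\cdot\mathrm{d}\widetilde W$ have bounded integrands. Thus $S$ and $\int\theta^i\dd S$ are $\mathbb{Q}^i$-martingales, as Definition \ref{def:eq} requires. \qed

\end{document}
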